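\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\upcl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\successor}{succ}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Counting topological types of trees by degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two trees have the same \emph{topological type} if each contains a subdivision of the other. Krill and Pitz proved that the trees of any infinite size $\kappa$ fall into exactly $\kappa^+$ types. We give a short proof that needs neither better-quasi-orderings nor rank functions. It quotes only that trees are well-quasi-ordered, and the finite marriage theorem.
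\end{abstract}

\maketitle

\section{Introduction}

For trees $T$ and $S$, write $T\leq S$ if $S$ has a subgraph isomorphic to a subdivision of $T$, that is, if $T$ is a \emph{topological minor} of $S$. By a theorem of Nash-Williams \cite{NW} from 1965, this relation is a \emph{well-quasi-ordering}: for every sequence $T_0,T_1,\ldots$ of trees, of arbitrary cardinalities, there are $m<n$ with $T_m\leq T_n$.

Trees with $T\leq S\leq T$ are said to have the same \emph{topological type}. They need not be isomorphic, as the infinite binary tree and its subdivisions show. In 2005, van der Holst asked how many types of countable trees there are (see \cite{Mat}). Matthiesen \cite{Mat} proved that even the locally finite trees have uncountably many, and Bruno \cite{Bru} exhibited such a family explicitly. Bruno and Szeptycki \cite{BS} obtained the exact value $\aleph_1$ for locally finite trees with countably many rays. Krill and Pitz \cite{KP} then answered the question for every cardinality:

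\begin{thmmain}[Krill and Pitz]
Let $\kappa$ be an infinite cardinal. Then the trees of size $\kappa$ fall into exactly $\kappa^+$ topological types.
\end{thmmain}

Since then, Georgakopoulos \cite{Geo} has related well-quasi-ordering to the number of minor-twin classes of countable rayless graphs, and Wu and Lu \cite{WL} have counted the countable trees within a single type. The only earlier proof of the theorem that we know of, however, is the original one. It uses the better-quasi-ordering of trees, the preservation of better-quasi-orderings under products and power sets, an embedding lemma of Nash-Williams \cite[Lemma~29]{NW}, the Erd\H{o}s--Dushnik--Miller theorem, and two rank functions.

The proof below uses none of these. It quotes only the well-quasi-ordering theorem stated above and Hall's marriage theorem. Although a well-quasi-order can be arbitrarily large, it has at most $\kappa^+$ equivalence classes as soon as $\kappa^+$ monotone properties tell its classes apart. For trees, we obtain such properties by repeatedly refining the degree of the root. This refinement is modelled on colour refinement of graphs and on the approximations to isomorphism and bisimilarity of Scott \cite{Sco} and of Hennessy and Milner \cite{HM}. Counting the classes one stage at a time follows Morley \cite{Mor}.

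\section{The lower bound}

Our graph-theoretic terminology is that of \cite{Die}. The \emph{size} of a tree is its number of vertices, and $\kappa^+$ is the least cardinal above $\kappa$. Throughout, $\kappa$ is a fixed infinite cardinal.

As in \cite{KP}, we obtain new types by joining rayless trees to a new vertex. The following observation allows us to diagonalise instead of computing ranks.

\begin{lemma}\label{lem:ray}
If a tree $T$ contains two disjoint subdivisions of itself, then it contains a ray.
\end{lemma}

\begin{proof}
Fix a root of $T$, so that every subtree has a least vertex in the tree-order. Every subdivision $H\subseteq T$ of $T$ again contains two disjoint subdivisions of $T$, and one of them avoids the least vertex of $H$. Hence there are subdivisions $T=H_0\supseteq H_1\supseteq\cdots$ of $T$ whose least vertices form a strictly increasing sequence. These vertices lie on a ray.
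\end{proof}

\begin{lemma}\label{lem:lower}
The rayless trees of size $\kappa$ have at least $\kappa^+$ topological types.
\end{lemma}

\begin{proof}
There is at least one such tree, a star. So if the lemma fails, we can list rayless trees $T_i$ ($i<\kappa$) of size $\kappa$, possibly with repetitions, that represent all these types. Take two copies of each $T_i$, all disjoint, and join a new vertex to one vertex of every copy. The resulting tree $T$ has size $\kappa$. It is rayless, since any ray would have a tail in one of the copies. Thus $T\leq T_i$ for some $i$. But then both copies of $T_i$ contain a subdivision of $T$, contrary to Lemma~\ref{lem:ray}.
\end{proof}

\section{Well-quasi-orderings and matchings}

Let $\leq$ be a \emph{quasi-ordering} of a set $Q$, that is, a reflexive and transitive relation. Elements with $q\leq q'\leq q$ are \emph{equivalent}, and the \emph{classes} of $Q$ are the equivalence classes. A set $U\subseteq Q$ is an \emph{up-set} if $q\in U$ and $q\leq q'$ imply $q'\in U$. We call $Q$ \emph{well-quasi-ordered} if every sequence $q_0,q_1,\ldots$ in $Q$ has terms $q_m\leq q_n$ with $m<n$. We use this through the familiar finite basis property \cite{Hig}:

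\begin{lemma}\label{lem:finite}
In a well-quasi-order, every union of up-sets is the union of finitely many of them.
\end{lemma}

\begin{proof}
Otherwise we can successively choose $U_0,U_1,\ldots$ among these up-sets, together with elements $q_n\in U_n\setminus\bigcup_{m<n}U_m$. Then $q_m\not\leq q_n$ for all $m<n$.
\end{proof}

A family $\cU$ of up-sets is \emph{separating} if any two elements of $Q$ that lie in the same members of $\cU$ are equivalent.

\begin{lemma}\label{lem:count}
Let $\lambda$ be an infinite cardinal. If a well-quasi-order $Q$ has a separating family $\cU$ of at most $\lambda$ up-sets, then it has at most $\lambda$ classes and at most $\lambda$ up-sets.
\end{lemma}

\begin{proof}
For $q\in Q$, let $V_q$ be the union of all members of $\cU$ that do not contain $q$. For $U\in\cU$ we have $q\notin U$ if and only if $U\subseteq V_q$, so $V_q$ determines the class of $q$. By Lemma~\ref{lem:finite}, each $V_q$ is a finite union of members of $\cU$. Hence there are at most $\lambda$ classes, and so at most $\lambda$ sets of the form $\{q'\in Q\colon q\leq q'\}$. By Lemma~\ref{lem:finite} again, every up-set is a finite union of such sets.
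\end{proof}

Now consider a bipartite graph with sides $A$ and $B$, and write $N(X)$ for the set of neighbours of $X\subseteq A$. Hall's theorem \cite{Hal} says that if $A$ is finite and $|X|\leq|N(X)|$ for all $X\subseteq A$, then some matching covers $A$. A finite basis property extends this to infinite $A$. The device in the proof, setting aside a small exceptional set and treating the rest greedily, also appears in \cite[Lemma~3.2]{KP}, which builds on \cite{BEE,BS}.

\begin{lemma}\label{lem:hall}
Suppose that every $X\subseteq A$ satisfies $|X|\leq|N(X)|$ and has a finite subset $X_0$ with $N(X_0)=N(X)$. Then some matching covers $A$.
\end{lemma}

\begin{proof}
We use induction on $\mu=|A|$. By Hall's theorem we may assume that $\mu$ is infinite. Let $X$ consist of the vertices in $A$ of degree less than $\mu$. As $X_0$ is finite,
\[
|X|\leq|N(X)|=|N(X_0)|<\mu ,
\]
so by induction some matching covers $X$. Enumerate $A\setminus X$ in order type at most $\mu$, and match its vertices one at a time. This is possible because each has at least $\mu$ neighbours, of which fewer than $\mu$ have been used before its turn.
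\end{proof}

\section{The upper bound}

Let $\cT$ be the set of rooted trees of size at most $\kappa$, taken up to isomorphism. For a vertex $t$ of a rooted tree, $\upcl{t}$ denotes the subtree formed by $t$ and all vertices above it, rooted at $t$. The set $\successor(t)$ of \emph{successors} of $t$ consists of its neighbours in this subtree. For $T,S\in\cT$, write $T\preceq S$ if some subdivision of $T$ embeds into $S$ with the root of $T$ mapped to the root of $S$.

\begin{lemma}\label{lem:rooted}
The set $\cT$ is well-quasi-ordered by $\preceq$.
\end{lemma}

\begin{proof}
Obtain an unrooted tree $T^*$ from $T\in\cT$ by giving the root two new neighbours and attaching $\kappa^+$ new leaves to each of them. By Nash-Williams's theorem, it suffices to show that $T^*\leq S^*$ implies $T\preceq S$. An embedding of a subdivision of $T^*$ into $S^*$ maps the two vertices of degree $\kappa^+$ to the two such vertices of $S^*$. It therefore maps the root of $T$ to the only vertex between these, the root of $S$. The image of the subdivided $T$ is connected and avoids both vertices of degree $\kappa^+$, so it lies in $S$.
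\end{proof}

For $U\subseteq\cT$ and a tree $T\in\cT$ with root $r$, define the \emph{$U$-degree} of $T$ by
\[
d_U(T):=\bigl|\{y\in\successor(r)\colon \upcl{z}\in U\text{ for some vertex }z\text{ of }\upcl{y}\}\bigr|.
\]
An embedding $\varphi$ witnessing $T\preceq S$ also witnesses $\upcl{z}\preceq\upcl{\varphi(z)}$ for every vertex $z$ of $T$, and it maps distinct components of $T-r$ into distinct components of $S-\varphi(r)$. Hence
\begin{equation}\label{eq:mono}
T\preceq S\ \text{ implies }\ d_U(T)\leq d_U(S)\ \text{ for every up-set $U$ of $(\cT,\preceq)$.}
\end{equation}
We approximate $\preceq$ by imposing more and more of these inequalities.

\begin{defn}
Recursively for $\alpha\leq\kappa^+$, let $T\preceq_\alpha S$ if $d_U(T)\leq d_U(S)$ for all $\beta<\alpha$ and all up-sets $U$ of $(\cT,\preceq_\beta)$.
\end{defn}

For example, $\preceq_0$ relates all pairs of trees, and $\preceq_1$ compares the degrees of their roots. It is immediate from the definition that every $\preceq_\alpha$ is a quasi-ordering, and that $T\preceq_\alpha S$ implies $T\preceq_\beta S$ for all $\beta<\alpha$.

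\begin{lemma}\label{lem:few}
Let $\alpha\leq\kappa^+$. Then $\preceq_\alpha$ contains $\preceq$, and $(\cT,\preceq_\alpha)$ is a well-quasi-order with at most $\kappa^+$ classes and at most $\kappa^+$ up-sets.
\end{lemma}

\begin{proof}
By induction on $\alpha$, the definition of $\preceq_\alpha$ involves at most $\kappa^+\cdot\kappa^+=\kappa^+$ sets $U$, and all of them are up-sets of $(\cT,\preceq)$. So $\preceq_\alpha$ contains $\preceq$ by \eqref{eq:mono}, and is thus a well-quasi-ordering by Lemma~\ref{lem:rooted}. The sets
\[
\{T\in\cT\colon d_U(T)\geq\mu\},
\]
for these $U$ and all cardinals $\mu\leq\kappa$, form a separating family of at most $\kappa^+$ up-sets of $(\cT,\preceq_\alpha)$. Now apply Lemma~\ref{lem:count}.
\end{proof}

It remains to see that the last approximation is exact.

\begin{lemma}\label{lem:exact}
If $T\preceq_{\kappa^+}S$, then $T\preceq S$.
\end{lemma}

\begin{proof}
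The sets
\[
R_\alpha:=\{(t,s)\in V(T)\times V(S)\colon \upcl{t}\preceq_\alpha\upcl{s}\}\qquad(\alpha<\kappa^+)
\]
form a decreasing sequence of subsets of a set of size at most $\kappa$. So we may fix $\alpha<\kappa^+$ with $R_\alpha=R_{\alpha+1}=:R$. By assumption, $R$ contains the pair of roots.

\smallskip
\noindent\textbf{Claim.} \emph{Let $(t,s)\in R$. Then for the vertices $x\in\successor(t)$ we can choose distinct $y_x\in\successor(s)$ and vertices $z_x$ of $\upcl{y_x}$ such that $(x,z_x)\in R$.}
\smallskip

Form a bipartite graph with sides $A=\successor(t)$ and $B=\successor(s)$ by joining $x$ to $y$ if $(x,z)\in R$ for some vertex $z$ of $\upcl{y}$. We need a matching that covers $A$. Given $X\subseteq A$, consider the up-set
\[
U:=\bigcup_{x\in X}\{P\in\cT\colon\upcl{x}\preceq_\alpha P\}
\]
of $(\cT,\preceq_\alpha)$. Every vertex in $X$ is counted by $d_U(\upcl{t})$. Since $R=R_\alpha$, the vertices counted by $d_U(\upcl{s})$ are precisely those in $N(X)$. As $(t,s)\in R_{\alpha+1}$, we obtain
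\[
|X|\leq d_U(\upcl{t})\leq d_U(\upcl{s})=|N(X)|.
\]
By Lemmas~\ref{lem:few} and~\ref{lem:finite}, some finite $X_0\subseteq X$ yields the same union $U$, and hence has the same neighbourhood as $X$. So the claim follows from Lemma~\ref{lem:hall}.

We now define $\varphi\colon V(T)\to V(S)$ level by level, as is usual for infinite trees (cf.\ \cite{NW,Kuh}), keeping $(t,\varphi(t))\in R$. Map the root to the root. Once $\varphi(t)=s$ is defined, apply the claim. For each $x\in\successor(t)$ put $\varphi(x):=z_x$, and assign to the edge $tx$ the $s$--$z_x$ path in $S$. These paths meet only in $s$, because they continue in the disjoint trees $\upcl{y_x}$. All paths assigned later to edges of $\upcl{x}$ lie in $\upcl{z_x}\subseteq\upcl{y_x}$, and $\upcl{z_x}$ meets the $s$--$z_x$ path only in $z_x$. Hence $\varphi$ and these paths embed a subdivision of $T$ into $S$, with root mapped to root.
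\end{proof}

This gives the upper bound, even for embeddings that fix the root:

\begin{thm}\label{thm:upper}
The quasi-order $(\cT,\preceq)$ has at most $\kappa^+$ classes. In particular, the trees of size at most $\kappa$ have at most $\kappa^+$ topological types.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:few} and~\ref{lem:exact}, the relation $\preceq$ coincides with $\preceq_{\kappa^+}$, which has at most $\kappa^+$ classes. Every tree can be given a root, and equivalent rooted trees have the same topological type.
\end{proof}

Lemma~\ref{lem:lower} and Theorem~\ref{thm:upper} together prove the theorem of Krill and Pitz.

\end{document}
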